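# FO-Enumeration Over SLP-Compressed Nowhere Dense Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider first-order (FO) queries over a graph that is given by a straight-line program (SLP) $\mathcal D$, i.e., by a hyperedge replacement grammar that derives only this graph. We prove that on every nowhere dense class, the answers to a fixed query can be enumerated with constant delay after preprocessing time $O(|\mathcal D|^{1+\varepsilon})$. The graph may be exponentially larger than $\mathcal D$, and no condition is imposed on $\mathcal D$. The theorem covers planar graphs and all classes of bounded expansion, and it extends to relational structures. The previous enumeration result for compressed graphs required both bounded degree and a syntactic restriction on the SLP. For subgraph-closed classes our result is best possible: on every such class that is not nowhere dense, fixed FO-sentences are hard for all levels of the polynomial hierarchy.

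## 1 Introduction

First-order logic is the core of relational query languages, and much research has asked on which data its queries can be evaluated in essentially linear time. For sparse graphs the answer is known. Grohe, Kreutzer and Siebertz [10] showed that a fixed sentence can be checked in time $O(|G|^{1+\varepsilon})$ on every *nowhere dense* class. Under standard assumptions, no other subgraph-closed class has this property.

A query with free variables can have many answers. One therefore separates a *preprocessing* phase from an *enumeration* phase and asks for constant *delay* between two answers. This was achieved for bounded degree [6], for bounded expansion [11], and finally for all nowhere dense classes by Schweikardt, Segoufin and Vigny [24]. All bounds here and below refer to data complexity.

These results assume that the graph is written out. We show that the theorems of [10, 24] remain true when the graph is compressed and time is measured in the compressed size.

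### 1.1 Query evaluation on compressed data

A *straight-line program* (SLP) is a grammar that derives exactly one object. Enumeration directly on SLPs was first studied for strings [20, 23]. Lohrey and Schmid [17] proved a meta-theorem for compressed forests: queries in monadic second order logic (MSO) can be enumerated with output-linear delay after a preprocessing that is linear in the SLP.

For relational data one uses the graph SLPs of Lengauer and Wanke [12]. Here a nonterminal derives a graph that is attached to its surroundings at a set of *contact vertices*. Unlike in the case of forests, this interface has unbounded size, which makes query evaluation hard. Lohrey [14] showed that for every level of the polynomial hierarchy, some fixed FO-sentence is hard for that level on SLP-compressed graphs.

Lohrey, Maneth and Schmid [16] obtained linear preprocessing and constant delay under two simultaneous restrictions. The graph must have bounded degree, and the SLP must be *apex*, which means that no contact vertex is handed on to another nonterminal. Apex SLPs only produce degrees that are polynomial in their size, so they cannot even compress a star exponentially. Moreover, existing graph compressors such as the one from [18] need not produce apex SLPs.

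### 1.2 Main result

We remove the apex condition and replace bounded degree by nowhere density. We write $\varphi[G]$ for the set of answers to $\varphi$ in $G$. Graphs may carry a fixed number of vertex colours.

**Theorem 1.1.** *Fix a nowhere dense class $\mathcal C$, an FO-formula $\varphi(x_1,\dots,x_k)$ and $\varepsilon>0$. Given an SLP $\mathcal D$ for a coloured graph $G\in\mathcal C$, one can enumerate $\varphi[G]$ with constant delay after preprocessing time $O(|\mathcal D|^{1+\varepsilon})$. In particular, FO-sentences can be checked in time $O(|\mathcal D|^{1+\varepsilon})$.*

The algorithm is deterministic. For an SLP with a single rule, the statement is the uncompressed enumeration theorem of [24], which we use as a subroutine. For planar graphs given by unrestricted SLPs, we are not aware of any earlier polynomial bound, even for model checking. On the inputs covered by [16], our preprocessing is almost linear instead of linear.

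The hypothesis on $\mathcal C$ is necessary.

**Theorem 1.2.** *Let $\mathcal C$ be closed under subgraphs and not nowhere dense. For every $j\ge1$ there is an FO-sentence whose evaluation on SLP-compressed coloured graphs from $\mathcal C$ is $\Sigma_j^{\mathsf P}$-hard.*

Thus, on a subgraph-closed class, either every FO-query has almost linear preprocessing and constant delay on compressed inputs, or some fixed sentence is NP-hard.

### 1.3 Proof techniques and novel aspects

There are three obstacles.

First, a nonterminal with many contact vertices can occur in exponentially many different contexts. We summarise it independently of its context by a *witness chain*. This is a finite version of the Tarski–Vaught test, and its size is almost linear in the number of contact vertices.

Second, algorithms for nowhere dense graphs lose factors $|G|^\varepsilon$, which may be exponential in $|\mathcal D|$. We move vertices upwards in the derivation, at most doubling each interface. Afterwards every vertex is close to only $|\mathcal D|^{\varepsilon}$ vertices above it, in a sense made precise in Section 4.

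Third, $k$-tuples can have about $|\mathcal D|^k$ types over one interface. A tree automaton on the derivation tree, as used in [17], would therefore be too large. We use a hash function to define a finer tree, in which two entries of a tuple meet only if they are attached to the same small part of the interface. One hash function handles all but a small fraction of the answers. The remaining answers are computed in the background while the others are printed.

### 1.4 Further related work

Ranked enumeration and direct access on compressed strings are studied in [15, 19].

Several of our ingredients have antecedents. Replacing nonterminals bottom-up by small equivalent graphs goes back to [12]. Lemma 3.2 is a form of Gaifman locality [9], and counting types through small separators is due to Pilipczuk, Siebertz and Toruńczyk [22]. The proof of Lemma 4.1 adapts the way weak colouring numbers are bounded by admissibility [7].

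Our skeletons use the idea behind the neighbourhood covers of [10]. The hashing is related to colour coding [2] and low tree-depth colourings [21], and it uses polynomials as in Linial's colouring algorithm [13]. Our circuits are those of [3] with the shifts of [20]. Spending the time between easy answers on hard ones appears in [4].

### 1.5 Organisation of the paper

Section 2 contains definitions and the results that we cite. Section 3 develops the logical tools, and Section 4 the decomposition of a compressed graph. Theorem 1.1 is proved in Section 5 and Theorem 1.2 in Section 6.

## 2 Preliminaries

### 2.1 General notations

Let $[k]=\{1,\dots,k\}$. A *coloured graph* is a finite simple undirected graph with finitely many unary predicates. Its size $|H|$ counts vertices and edges. It belongs to a class if its underlying graph does. A *partial tuple* is a family $(a_i)_{i\in J}$ with $\emptyset\ne J\subseteq[k]$. We assume $k\ge1$, since a sentence can be given a dummy variable.

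### 2.2 Nowhere dense classes

A class is *nowhere dense* if for every $\ell$ there is a clique such that no member contains a subdivision of this clique with at most $\ell$ new vertices per edge. One may equivalently write "exactly $\ell$" [1, 21].

Until Section 5.5 we fix a nowhere dense class $\mathcal C$, which we may assume to be closed under subgraphs.

For a linear order $\prec$ on a graph, $\mathrm{WReach}_r(v)$ is the set of all $w$ that are the $\prec$-least vertex of some $v$-to-$w$ path of length at most $r$.

**Theorem 2.1** ([10]). *Fix $r$ and $\eta>0$. For $H\in\mathcal C$ with $\nu$ vertices, one can compute in time $O(\nu^{1+\eta})$ a linear order and its sets $\mathrm{WReach}_r(v)$, such that all these sets have size $O(\nu^\eta)$.*

**Theorem 2.2** ([1], with the Sauer–Shelah lemma). *For every formula $\psi(\bar x,\bar y)$ there is a constant $c$ with the following property. For every coloured $M\in\mathcal C$ and every set $T$ of tuples, there are at most $(|T|+2)^c$ sets of the form $\{\bar b\in T: M\models\psi(\bar a,\bar b)\}$.*

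The data structure of [24] returns in constant time the lexicographically next solution from any given tuple. We use it in the following form.

**Theorem 2.3** ([24]). *Fix $\psi(\bar x,\bar y)$ and $\eta>0$. A coloured $H\in\mathcal C$ can be preprocessed in time $O(|H|^{1+\eta})$ so that, given $\bar a$, one obtains in constant time the lexicographically least $\bar b$ with $H\models\psi(\bar a,\bar b)$, or learns that there is none.*

### 2.3 Straight-line programs for graphs

An SLP $\mathcal D$ has finitely many nonterminals. The rule of a nonterminal $A$ consists of

- a coloured graph $U_A$,
- a set $X_A\subseteq V(U_A)$ of contact vertices, and
- a list of *references* $(A',f)$, where $A'$ is a nonterminal and $f:X_{A'}\to V(U_A)$ is injective.

The reference relation is acyclic. The graph $\mathrm{val}(A)$ arises from $U_A$ by adding, for every reference $(A',f)$, a fresh copy of $\mathrm{val}(A')$ and identifying each $x\in X_{A'}$ with $f(x)$. Edges and colours are united.

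The start nonterminal has no contact vertices, and its value is the graph $G$ represented by $\mathcal D$. We assume that all nonterminals are reachable, so every $\mathrm{val}(A)$ is isomorphic to a subgraph of $G$. The size of a rule is
$$n_A=1+|U_A|+\sum_{(A',f)}(1+|X_{A'}|),$$
and we write $n=|\mathcal D|=\sum_A n_A$.

The non-contact vertices of $\mathrm{val}(A)$ are numbered consecutively: first those of $U_A$, then those of the copies in the order of the references. Passing through a reference thus adds an *offset* to all numbers. All offsets can be computed in linear time. Our algorithm outputs vertices by their numbers in $G$.

### 2.4 Enumeration algorithms

We use a unit-cost RAM with registers of $O(\log n+\log|V(G)|)$ bits, so that a vertex number fits into a register. An enumeration algorithm prints every answer exactly once and then an end marker. We need the path enumeration theorem of Lohrey and Schmid for the monoid $(\mathbb N,+)$.

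**Theorem 2.4** ([17]). *Consider a directed acyclic graph (DAG) with a set of target vertices and edge weights in $\mathbb N$, such that path weights fit into registers. After linear preprocessing, one can enumerate for any source vertex, with constant delay, the end vertex and the weight of every path from the source to a target. Several such enumerations can run concurrently.*

A *circuit* is a DAG of gates. Each gate computes a non-empty set of partial tuples of vertex numbers with a common index set $J$. There are three kinds of gates.

- An *input gate* computes a single tuple.
- A *product gate* computes the Cartesian product of two gates with disjoint index sets.
- A *union gate* has a number on each outgoing edge, which is added to all entries of all tuples of the respective child. It computes the union of the resulting sets, which must be disjoint.

**Lemma 2.5.** *After preprocessing a circuit in linear time, one knows the cardinality of the set of every gate and can enumerate this set with constant delay.*

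*Proof.* Cardinalities are computed bottom-up. Apply Theorem 2.4 to the edges leaving union gates, with the input and product gates as targets. For a path to an input gate, print its tuple shifted by the path weight. For a path to a product gate, run the enumerations of its two children in nested loops and shift the results. These children have non-empty sets and smaller index sets. By induction on $|J|$, the delay and the time until the first output are constant. ∎

## 3 Types Over a Set of Vertices

Let $M$ be a coloured graph and $X\subseteq V(M)$. For tuples of equal length, we write $\bar u\equiv_0^X\bar v$ if $\bar u\mapsto\bar v$ together with the identity on $X$ is a partial automorphism of $M$. We write $\bar u\equiv_{q+1}^X\bar v$ if for every $u$ there is a $v$ with $\bar uu\equiv_q^X\bar vv$, and vice versa. This is the Ehrenfeucht–Fraïssé game with all vertices of $X$ as constants.

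Equivalent tuples satisfy the same formulas of quantifier rank $q$. Equivalence is preserved if we lower $q$, shrink $X$, pass to subtuples, or append the same vertices of $X$ to both tuples. For fixed $q$ and tuple length, $\equiv_q^X$ is FO-definable with $X$ as an additional colour. Letting Spoiler play the vertices of a path shows the following.

> **(P)** If $\bar u\equiv_q^X\bar v$, then every path of length at most $q$ from $u_i$ has a counterpart of the same length from $v_i$. Both paths visit exactly the same vertices of $X$, at the same positions. If the first ends in $u_j$, then the second ends in $v_j$.

**Lemma 3.1.** *Let $M'$ be a subgraph of $M$ with $V(M')=I\uplus Y$, such that the vertices of $I$ have the same colours and incident edges in both graphs. If tuples over $I$ satisfy $\bar u\equiv_q^Y\bar v$ in $M'$, then $\bar u\equiv_q^{V(M)\setminus I}\bar v$ in $M$.*

*Proof.* Duplicator follows her strategy for $M'$ on $I$ and copies all other moves. ∎

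### 3.1 Locality

Two tuples are *$r$-apart over $X$* if no path of length at most $r$ in $M-X$ joins an entry of one to an entry of the other. A set $S$ *$r$-shields* a tuple from $X$ if every path of length at most $r$ from one of its entries to $X$ meets $S$.

**Lemma 3.2.** *For every $q$ there are $q^+\ge q$ and $r(q)\ge1$, depending only on $q$ and $k$, such that the following holds for tuples of total length at most $k$.*

*(a) Suppose that $\bar u_1\equiv^X_{q^+}\bar v_1$ and $\bar u_2\equiv^X_{q^+}\bar v_2$. If $\bar u_1,\bar u_2$ are $r(q)$-apart over $X$ and so are $\bar v_1,\bar v_2$, then $\bar u_1\bar u_2\equiv_q^X\bar v_1\bar v_2$.*

*(b) If $S$ $r(q)$-shields both $\bar u$ and $\bar v$ from $X$, and $\bar u\equiv^S_{q^+}\bar v$, then $\bar u\equiv_q^X\bar v$.*

*Proof.* Write $\bar u\approx_{p,r}\bar v$ if Duplicator wins the $p$-round game on the $r$-neighbourhoods of $\bar u$ and $\bar v$, starting from these tuples. We claim that for all $q,k$ there are $p\ge q$ and $r$ such that $\approx_{p,r}$ implies $\equiv_q^\emptyset$ within any coloured graph. This is Gaifman locality. We recall the argument (cf. [8]), because $p$ and $r$ must not depend on the number of colours.

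For $q=0$ take $p=r=0$. Otherwise let $p_0,r_0$ work for $q-1$ and $k+1$, and put $s=2r_0+1$, $r=4s$ and $p=p_0+k+4s$. Given $u$, we need a $v$ with $\bar uu\approx_{p_0,r_0}\bar vv$.

If $u$ has distance at most $3s$ from $\bar u$, take Duplicator's answer. Otherwise any $v\approx_{p_0,r_0}u$ at distance more than $s$ from $\bar v$ will do. Suppose there is none. Take a largest set of vertices that are $\approx_{p_0,r_0}u$ and have pairwise distances above $2s$. All of them lie within distance $s$ of $\bar v$, so there are at most $k$. Duplicator's answers to them form such a set within distance $s$ of $\bar u$. Adding $u$ gives a larger one, a contradiction. This proves the claim.

Now put $q^+=p+r$ and $r(q)=2r+1$. Let $M^X$ be $M-X$ with one new colour for each $x\in X$, marking the neighbours of $x$. Entries in $X$ agree in the tuples being compared and can be dropped. For the remaining entries, $\equiv^X_q$ in $M$ is $\equiv^\emptyset_q$ in $M^X$, and $\equiv^X_{q^+}$ implies $\approx_{p,r}$ in $M^X$.

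In (a), the $r$-neighbourhood of $\bar u_1\bar u_2$ in $M^X$ is the disjoint union of those of $\bar u_1$ and $\bar u_2$, with no edge between them. The same holds for $\bar v_1\bar v_2$. Hence the two strategies combine, and the claim applies.

In (b) we may assume $S\subseteq X$. The $r$-neighbourhoods of $\bar u$ and $\bar v$ in $M^S$ contain no vertex of $X\setminus S$ and no neighbour of one. They are therefore also the $r$-neighbourhoods in $M^X$, with the additional colours empty. Again the claim applies. ∎

**Lemma 3.3.** *For every $q$ and every fixed number of colours there is a constant $c$ such that the following holds in all $M\in\mathcal C$. The tuples of length at most $k$ that are $r(q)$-shielded from $X$ by $S$ meet at most $(|S|+2)^c$ classes of $\equiv_q^X$.*

*Proof.* By Lemma 3.2(b), it suffices to show that for every $q$ and every tuple length, the number of classes of $\equiv_q^S$ is polynomial in $|S|$. For $q=0$ this follows from Theorem 2.2, applied to adjacency and equality.

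For the step from $q$ to $q+1$, let $T$ contain one representative of every $\equiv_q^S$-class of tuples with one more entry. The $\equiv_{q+1}^S$-class of $\bar u$ is determined by the set $\{\bar b\in T:\exists u\ \bar uu\equiv_q^S\bar b\}$. Apply Theorem 2.2 with $S$ as a colour. ∎

### 3.2 Witness chains

Fix $m$. A *witness chain* for $(M,X)$ is a sequence $X\subseteq L_0\subseteq\dots\subseteq L_m\subseteq V(M)$ with the following property. For all $i<m$, all $\bar u$ over $L_i$ of length at most $i$, and all $v\in V(M)$, there is a $v'\in L_{i+1}$ with $\bar uv\equiv^X_{m-i-1}\bar uv'$.

Such a chain is also a witness chain for every subset of $X$. Iterating the definition gives the following.

> **(W)** For every $\bar u$ over $L_i$ of length at most $i$ and every $\bar a$ of length $j\le m-i$, there is a $\bar b$ over $L_{i+j}$ with $\bar u\bar a\equiv^X_{m-i-j}\bar u\bar b$.

Let $H$ be the induced subgraph $M[L_m]$ with $L_0,\dots,L_m$ as additional colours.

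**Lemma 3.4.** *Let $i+q\le m$. On tuples over $L_i$ of a given length at most $i$, the relation $\equiv_q^X$ of $M$ is defined by a fixed formula in $(H,X)$. It is implied by the relation $\equiv_q^X$ of $H$. Likewise, every formula of rank $q$ can be evaluated on such tuples by a fixed formula in $H$.*

*Proof.* Every possible first move can be replaced by an equivalent one in $L_{i+1}$. By induction on $q$, neither the winner of the game nor the truth of a formula changes if the $j$-th move, or the quantifiers at depth $j$, are restricted to $L_{i+j}$. The restricted game is definable in $(H,X)$. A winning strategy in $H$ respects the colours $L_{i+j}$, so it wins the restricted game. ∎

**Lemma 3.5.** *Let $Y\subseteq X$ and $K_0=Y$. Obtain $K_{i+1}$ from $K_i$ by adding one vertex from every class of $\equiv_m^{K_i}$ on $L_{i+1}$, where the equivalence is taken in $H$. Then $K_0,\dots,K_m$ is a witness chain for $(M,Y)$.*

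*Proof.* We have $K_i\subseteq L_i$. Given $\bar u$ over $K_i$ and $v$, take the witness $v'\in L_{i+1}$ and its representative $v''\in K_{i+1}$. Since $K_i$ contains $Y$ and $\bar u$, we have $\bar uv'\equiv_m^Y\bar uv''$ in $H$. Lemma 3.4 yields $\bar uv'\equiv^Y_{m-i-1}\bar uv''$ in $M$. ∎

## 4 A Sparse Decomposition of a Compressed Graph

Fix integers $m\ge Q\ge1$ and a small $\delta>0$. Let
$$\Delta=\lceil n^\delta\rceil,\qquad \lambda=\lceil1/\delta\rceil+1,\qquad d=(2\Delta^2)^Q .$$
Exponents written as $O(1)$ never depend on $\delta$, so we can choose $\delta$ last. We assume that $n$ exceeds a constant depending on $\delta$, since smaller SLPs can be decompressed. Constant factors that depend on $\delta$ are then absorbed by $\Delta$.

### 4.1 Preprocessing

We process the nonterminals bottom-up. For every $A$ we compute

- a set $Y_A$ with $X_A\subseteq Y_A\subseteq V(\mathrm{val}(A))$ and $|Y_A|\le2|X_A|$, and
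- a witness chain $K_0^A,\dots,K_m^A$ for $(\mathrm{val}(A),Y_A)$ with $K_0^A=Y_A$ and $|K_m^A|\le(|X_A|+1)\Delta^{c_0}$.

We also store the subgraph induced by $K_m^A$ and the numbers of its non-contact vertices. The constant $c_0$ is determined in Step 3.

**Step 1: gluing.** Let $L_i$ be the union of $V(U_A)$ and the copies of $K_i^{A'}$ for all references $(A',f)$ of $A$. Put $Z_0=L_0$. Note that $|Z_0|\le n_A$.

This is a witness chain for $(\mathrm{val}(A),Z_0)$. Indeed, a vertex $v\in Z_0$ is its own witness. Any other $v$ lies in a copy $I$ of some $V(\mathrm{val}(A'))\setminus Y_{A'}$. Apply the chain of $A'$ to $v$ and to the entries of $\bar u$ that lie in $I$, and then use Lemma 3.1.

Let $H_A=\mathrm{val}(A)[L_m]$, coloured with the sets $L_i$. It is obtained by gluing the stored subgraphs to $U_A$. It belongs to $\mathcal C$ and, for small $\delta$, has at most $n_A\Delta^{c_0}\le n^2$ vertices. By Theorem 2.1, we can order it so that all sets $\mathrm{WReach}$ of radius $\max(Q,2r(m))$ have size at most $\Delta$. In particular, $|H_A|\le n_A\Delta^{c_0+1}$.

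**Step 2: peeling.** For $s=0,\dots,\lambda-1$ and $v\in Z_s$, let
$$\mathrm{In}_s(v)=\{u\in Z_s: v\in\mathrm{WReach}_Q(u)\},\qquad Z_{s+1}=X_A\cup\{v\in Z_s:|\mathrm{In}_s(v)|>\Delta^2\}.$$
Since $\sum_v|\mathrm{In}_s(v)|\le\Delta|Z_s|$, we have $|Z_{s+1}|\le|X_A|+|Z_s|/\Delta$. Hence $|Z_\lambda|\le2|X_A|+n/\Delta^\lambda<2|X_A|+1$. We put $Y_A=Z_{\lambda+1}=Z_\lambda$.

**Step 3: shrinking.** Apply Lemma 3.5 with $Y=Y_A$. Theorem 2.3 finds the least representative of the class of every vertex. It remains to bound the sizes of the sets $K_i$.

Let $r=r(m)$ and $X'=\bigcup_{x\in K_i}\mathrm{WReach}_r(x)$. Consider a path in $H_A$ of length at most $r$ from a vertex $v$ to $K_i$. Its least vertex lies in $\mathrm{WReach}_r(v)\cap X'$. If $w$ is the largest element of this intersection, then the whole intersection lies in $\mathrm{WReach}_{2r}(w)$.

So every vertex is $r$-shielded from $K_i$ by one of at most $\Delta|K_i|+1$ sets of size at most $\Delta$, counting the empty set. Lemma 3.3 gives $|K_{i+1}|+1\le(|K_i|+1)\Delta^{O(1)}$, and this determines $c_0$. The estimate uses the induction hypothesis only through $|V(H_A)|\le n^2$, so the losses do not accumulate along the derivation.

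The three steps take time $n\Delta^{O(1)}$ for the whole SLP.

### 4.2 The decomposition tree

A *stage* is a pair $(A,s)$ with $0\le s\le\lambda$. For $s>0$, its only child is $(A,s-1)$. The stage $(A,0)$ has one child $(A',\lambda)$ for each reference $(A',f)$. We unfold this DAG from the last stage of the start nonterminal into a tree. The tree is never constructed.

A node $t$ of stage $(A,s)$ corresponds to a copy $G_t$ of $\mathrm{val}(A)$ in $G$. Within this copy we define

- the *bag* $B_t=Z_s$ and the *boundary* $Y_t=Z_{s+1}$,
- the *owned vertices* $N_t=B_t\setminus Y_t$, and
- the *interior* $I_t=V(G_t)\setminus Y_t$.

If $c$ ranges over the children of $t$, then $Y_c\subseteq B_t$ and $I_t=N_t\uplus\biguplus_c I_c$. All edges of $G$ incident with $I_t$ belong to $G_t$. In particular, no edge joins the interiors of two different children. The root has an empty bag.

Every vertex $v$ is owned by exactly one node $o(v)$, and the vertices of $Y_t$ are owned by proper ancestors of $t$. Write $\mathrm{dist}_t$ for the distance in $G[I_t]$, and define
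$$W_j(v)=\{w: v\in I_{o(w)}\text{ and }\mathrm{dist}_{o(w)}(v,w)\le j\}.$$
The owners of these vertices lie on the path from the root to $o(v)$.

**Lemma 4.1.** *For every vertex $v$ of $G$ we have $|W_Q(v)|\le d$.*

*Proof.* Let $t=o(v)$ have stage $(A,s)$, and regard $H_A$ as a subgraph of $G_t$. The set
$$T(v)=(\mathrm{WReach}_Q(v)\cup\mathrm{In}_s(v))\setminus\{v\}$$
has fewer than $2\Delta^2$ elements. It meets every path in $H_A$ of length at most $Q$ from $v$ to another vertex $u\in B_t$. Indeed, the least vertex of such a path lies in $\mathrm{WReach}_Q(v)$, and if it is $v$ itself, then $u\in\mathrm{In}_s(v)$.

Let $j\le Q$ and $w\in W_j(v)\setminus\{v\}$, and take a witnessing path in $G[I_{o(w)}]$. Since $w$ is not owned by a proper descendant of $t$, the path has a first vertex $u\in B_t$ after $v$. By (W), we can replace the segment from $v$ to $u$ by a path of the same length in $H_A$ whose inner vertices avoid $B_t$. These inner vertices lie in $I_t\subseteq I_{o(w)}$.

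The new segment contains some $z\in T(v)$, and thus $w\in W_{j-1}(z)$. By induction, $|W_j(v)|\le(2\Delta^2)^j$. ∎

The *name* of $v$ consists of the stage $(A,s)$ of $o(v)$ and the element of $Z_s\setminus Z_{s+1}$ of which $v$ is a copy. There are at most $n$ names, and we identify them with numbers below $n$. No stage occurs twice on a branch of the tree, so the vertices of $W_j(v)$ have distinct names. We always list them *top-down*, i.e., by the depth of the owner and then by name.

## 5 Enumerating FO-Queries Over Graph SLPs

We first fix the constants. Let $q_k$ be the quantifier rank of $\varphi$, let $q_j=q_{j+1}^+$ for $j<k$, and let $r=\max_j r(q_j)$. The *scales* are the numbers $2r\cdot3^j$ for $0\le j\le k^3$. Put
$$R=2r\cdot3^{k^3+1},\qquad Q=R+\max(r,r(R)),\qquad m=k+\max(q_1,Q).$$
We carry out the preprocessing of Section 4 with these values.

### 5.1 Skeletons and signatures

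Let $\bar a$ be a $k$-tuple and $i<j$. Consider the longest prefix of the list $W_r(a_i)$ that is contained in $W_{2r}(a_j)$. Let $w_{ij}$ be the last vertex of this prefix, and let $w'_{ij}$ be the first vertex of the list after it. Either may be undefined. These at most $k^2$ vertices form the *skeleton* of $\bar a$.

A *hash function* maps names, and hence vertices, to $\{0,\dots,p-1\}$. The tuple $\bar a$ is *good* for a hash function $g$ if, for every $i$ and every skeleton vertex $w$, at most one vertex of $W_R(a_i)$ has the value $g(w)$.

Call a vertex *marked* if its $g$-value occurs on the skeleton. A scale $\rho$ is a *gap* if no set $W_{3\rho}(a_i)\setminus W_\rho(a_i)$ contains a marked vertex. For a good tuple, there are at most $k^3$ pairs $(i,w)$ with $w\in W_R(a_i)$ marked. Each pair excludes at most one scale, so a gap exists.

Let $h$ be a second hash function. The *signature* of a tuple that is good for $g$ consists of

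- the $g$-values and $h$-values of all $w_{ij}$ and $w'_{ij}$, with $\bot$ for undefined vertices,
- the least gap, and
- one bit that says whether the tuple is good for $h$.

There are $p^{O(1)}$ possible signatures. The main work is the following theorem.

**Theorem 5.1.** *Given $g$, $h$ and a signature $\sigma$, one can construct in time $n(\Delta p)^{O(1)}$ a circuit for the set of all $\bar a\in\varphi[G]$ that are good for $g$ and have signature $\sigma$, or detect that this set is empty.*

We prove it in Sections 5.2 and 5.3. From now on, $\sigma$ is fixed. It determines the marked vertices and a scale $\rho$, independently of any tuple.

### 5.2 Anchors

For $v\in I_t$ we define a vertex $\mathrm{top}_t(v)\in I_t$ bottom-up. Let $z=v$ if $v\in N_t$, and let $z=\mathrm{top}_c(v)$ if $v\in I_c$ for a child $c$. Then $\mathrm{top}_t(v)$ is the first marked vertex of $W_{2\rho}(z)\cap N_t$ if there is one, and $z$ otherwise.

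The *anchor* $\alpha_t(v)$ is the $\equiv_Q^{B_t}$-class of $\mathrm{top}_t(v)$ in $G_t$. At the root, we instead give all vertices the same anchor.

A vertex $v$ is *clean at $t$* if $(W_{3\rho}(v)\setminus W_\rho(v))\cap I_t$ contains no marked vertex.

**Lemma 5.2.**

*(a) If $c$ is a child of $t$ and $v\in I_c$, then $c$ and $\alpha_c(v)$ determine $\alpha_t(v)$.*

*(b) If $v\in N_t$, or if $v\in I_c$ is clean at the child $c$, then $\mathrm{dist}_t(v,\mathrm{top}_t(v))\le3\rho$. If $v$ is clean at $t$, then this distance is at most $\rho$.*

*(c) Let $u,v$ be clean at $t$, and let $w\in N_t\cap W_\rho(u)\cap W_\rho(v)$ be marked. Then $u$ and $v$ have the same anchor at $t$ and at all its ancestors.*

*Proof.* (a) By Lemma 3.1, $\alpha_c(v)$ determines the $\equiv_Q^{B_t}$-class of $z$. By (P), it therefore determines $W_{2\rho}(z)\cap N_t$.

(b) For every $z$ with $\mathrm{dist}_t(v,z)\le\rho$ we have
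$$W_\rho(v)\cap N_t\ \subseteq\ W_{2\rho}(z)\cap N_t\ \subseteq\ W_{3\rho}(v)\cap N_t. \tag{1}$$
If $v$ is clean at $t$, then these three sets contain the same marked vertices. By induction, (1) applies to the vertex $z$ in the definition of $\mathrm{top}_t(v)$. This gives both bounds.

(c) The inclusions (1) also hold for $z=w$. Hence $\mathrm{top}_t(u)$ and $\mathrm{top}_t(v)$ are both the first marked vertex of $W_{2\rho}(w)\cap N_t$. Now use (a). ∎

Our circuit will compare two entries only when their anchors agree. We show that this suffices to verify the skeleton.

For $i<j$, call $w\in W_r(a_i)$ *confirmed* for $j$ if $w\in W_{2r}(a_j)$ and $a_i,a_j$ have the same anchor at $o(w)$. The *apparent skeleton* is defined like the skeleton, but with the longest prefix of confirmed vertices.

**Lemma 5.3.** *Let all entries of $\bar a$ be clean at the root. Suppose that the skeleton or the apparent skeleton has the hash values prescribed by $\sigma$. Then the two coincide. Moreover, for every node $t$, any two entries in $I_t$ with $\mathrm{dist}_t(a_i,a_j)\le r$ have the same anchor at $t$.*

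*Proof.* Fix $i<j$ and recall that $\rho\ge2r$. The confirmed prefix is contained in the true prefix.

If the apparent skeleton matches $\sigma$, then the vertex after the confirmed prefix, if it exists, is marked. Were it in $W_{2r}(a_j)$, it would be confirmed by Lemma 5.2(c). So the two prefixes are equal.

If the skeleton matches $\sigma$, then $w_{ij}$, if it exists, is marked. By Lemma 5.2(c), the anchors agree from $o(w_{ij})$ upwards. Hence the whole true prefix is confirmed.

Now take an $a_i$-to-$a_j$ path of length at most $r$ in $G[I_t]$. Let $t'$ be the deepest node whose interior contains it. The path has a vertex $w\in N_{t'}$, and $w\in W_r(a_i)$. Every vertex of $W_r(a_i)$ owned by $t'$ or by an ancestor of $t'$ lies in $W_{2r}(a_j)$, as we can prepend the path. Thus the true prefix contains $w$. It follows that $w_{ij}$ exists and is owned by a node in the subtree of $t$. Apply Lemma 5.2(c) to $w_{ij}$. ∎

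### 5.3 The circuit

A *group at $(t,\alpha)$* is a partial tuple $(a_i)_{i\in J}$ over $I_t$ whose entries all have the anchor $\alpha$. Its *log* records the following for every $i\in J$.

1. For every $g$-value and every $h$-value in $\sigma$: the number of vertices of $W_R(a_i)\cap I_t$ with this value, capped at $2$.
2. For every scale $\rho'$: whether $(W_{3\rho'}(a_i)\setminus W_{\rho'}(a_i))\cap I_t$ contains a marked vertex.
3. For every $j>i$: the hash values of the last vertex of the longest confirmed prefix of $W_r(a_i)\cap I_t$, and of the vertex after this prefix. If $j\notin J$, no vertex counts as confirmed.

There are $p^{O(1)}$ logs. For partial tuples in $G_t$ with the same index set $J$, write
$$\bar u\sim\bar v\quad\text{if}\quad\bar u\equiv^{B_t}_{q_{|J|}}\bar v\ \text{ and }\ u_i\equiv_R^{B_t}v_i\text{ for all }i\in J.$$
A *state* consists of $J$, a log, and a $\sim$-class called the *label*. By (W), every anchor and every $\sim$-class has a member over the set $L_k$ of the current nonterminal. We represent it by the lexicographically least such member.

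The *sources* of $(t,\alpha)$ are the vertices of $N_t$ with anchor $\alpha$, and the pairs $(c,\alpha')$ that lead to $\alpha$ by Lemma 5.2(a). They partition the vertices with anchor $\alpha$. Hence every group splits uniquely into non-empty parts from distinct sources.

We fix an order of the sources. The following deterministic rules either assign a state to a group or discard it. A group is also discarded if one of its parts was discarded at a child.

**Start.** A part from a source $v\in N_t$ has all entries equal to $v$. It gets its own $\sim$-class and the log of empty lists. A part from a source $(c,\alpha')$ keeps its log. Its label lies in a single $\sim$-class at $t$ by Lemma 3.1, and this class is its new label.

**Merge.** The parts are united one by one in the order of the sources. To merge two states with labels $\tau_1$ and $\tau_2$, take the lexicographically least pair $\bar u_1\in\tau_1$, $\bar u_2\in\tau_2$ over $L_k$ that is $r$-apart over $B_t$. The new label is the class of $\bar u_1\bar u_2$, and the two logs are united. If no such pair exists, the group is discarded.

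**Finish.** The vertices of $N_t$ are entered into the log, using the representative of the label in place of the group. If item 2 now shows an entry that is not clean, the group is discarded.

**Lemma 5.4.**

*(a) At all times, the entries of every member of the label are $\equiv_R^{B_t}$-equivalent to the corresponding true entries. The log computed by Finish is the log of the group.*

*(b) Suppose that in all merges performed for a group, including those at descendants, the two true parts were $r$-apart over the respective bag. Then none of these merges fails, and the label is the true class.*

*(c) Only $(\Delta p)^{O(1)}$ states occur at each $(t,\alpha)$, including intermediate ones.*

*Proof.* (a) Start and Merge preserve the first statement.

For the log, let $a_i$ and $a_j$ come from different sources. By Lemma 5.2(a), they have no common anchor below $t$. So no vertex owned below $t$ is confirmed for this pair, and uniting the logs is correct.

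By (P), the representative has the same sets $W_\ell(\cdot)\cap N_t$ as the true entries, for all $\ell\le R$. These sets determine the updates of items 1 and 2. They also determine which vertices of $N_t$ are confirmed.

In item 3, the new vertices are put in front of the list. If one of them is not confirmed, then both recorded vertices are read off from the new ones. Otherwise the vertex after the prefix is unchanged. So is the last vertex of the prefix, unless the old prefix was empty, in which case it becomes the last new vertex, if there is one.

(b) We argue by induction. By (W) and (P), the two true parts have equivalent copies over $L_k$ that are again $r$-apart. So the merge finds a pair. Let $J_1,J_2$ be the two index sets and $J$ their union. Then $q_{|J_1|},q_{|J_2|}\ge q_{|J|}^+$. By Lemma 3.2(a), the union of the pair found is $\sim$-equivalent to the true union.

(c) At the root let $S=\emptyset$. Otherwise choose $z\in\alpha$. Let $S$ be the set of all $b\in B_t$ that are reachable from $z$ by a path of length at most $Q$ whose vertices other than $b$ lie in $I_t$. By (P), $S$ does not depend on the choice of $z$. Since $S\subseteq W_Q(z)$, Lemma 4.1 gives $|S|\le d$.

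By Lemma 5.2(b), every true entry $a$ under consideration has distance at most $3\rho\le R$ in $G[I_t]$ from a member of $\alpha$. On any path of length at most $Q-R$ from $a$ to $B_t$, the first vertex in $B_t$ therefore belongs to $S$. As $Q-R\ge r(R)$, Lemma 3.3 leaves $d^{O(1)}$ possible $\equiv_R^{B_t}$-classes for each entry.

By (a) and (P), the set $S$ also $r$-shields every member of the label from $B_t$. So Lemma 3.3 leaves $d^{O(1)}$ possible $\equiv^{B_t}_{q_{|J|}}$-classes as well. ∎

*Proof of Theorem 5.1.* At the root, every $k$-tuple is a group. We accept it if it is not discarded and the following conditions hold.

- Item 3 of its log shows the hash values in $\sigma$.
- Item 2 shows that $\rho$ is the least gap.
- In item 1, all counts of $g$-values are at most $1$. The same is true for the $h$-values if and only if $\sigma$ says that the tuple is good for $h$.
- The representative of its label satisfies $\varphi$.

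*Correctness.* Let $\bar a$ be accepted, or let it be an answer that is good for $g$ with signature $\sigma$. In both cases all entries are clean and Lemma 5.3 applies.

Every path in $G_t-B_t$ stays within a single $I_c$. By Lemma 5.3, entries from different sources are therefore $r$-apart over $B_t$. By Lemma 5.4, the tuple is never discarded, and its log and label are the true ones. Its apparent skeleton is its skeleton. So the four conditions say precisely that $\bar a$ is an answer that is good for $g$ with signature $\sigma$.

*Construction.* Anchors, sources and states depend only on the subtree of $t$, and hence only on its stage. For every stage, anchor, index $\ell$ and state that occurs, we create a union gate. It computes the partial tuples over the first $\ell$ sources that have this state before Finish. Vertices are represented by their numbers in $\mathrm{val}(A)$.

Such a tuple uses only the first $\ell-1$ sources, or only source $\ell$, or both. The last case is a union of product gates, one for each pair of states that merge to the given state. A further layer of union gates implements Finish. Sources in $N_t$ give input gates. Edges that pass through a reference carry its offset, and all other edges carry $0$. The output gate is the union of the accepting gates of the root. All unions are disjoint, because a tuple determines its parts and their states.

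A stage $(A,s)$ with $s>0$ has at most $2|L_k|$ sources in total. For $s=0$, each child $(A',\lambda)$ has the bag $Y_{A'}$ and therefore at most $|K_k^{A'}|$ anchors. So every stage of $A$ has $n_A\Delta^{O(1)}$ sources. By Lemma 5.4(c), the circuit has size $n(\Delta p)^{O(1)}$.

*Running time.* Colour $H_A$ additionally with the sets $Z_s$ and $K_k^A$. By Lemma 3.4, the relations $\sim$ and $\equiv_Q^{B_t}$ are definable in $H_A$ on tuples over $L_k$, and so is the truth of $\varphi$. By (W), distances up to $R$ between vertices of $L_k$ are the same in $G_t-B_t$ and $H_A-B_t$. The same holds with $Y_t$ in place of $B_t$. Hence being $r$-apart is definable too.

Theorem 2.3 now computes representatives and merges in constant time. To pass through a reference, we first use it in $H_{A'}$ to find an equivalent tuple over $K_k^{A'}$. The copy of this tuple lies in the set $L_k$ of $A$.

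Anchors and logs also need the sets $W_\ell(u)\cap N_t$ for $u\in L_k\setminus Y_t$ and $\ell\le R$. We obtain them by a breadth-first search of depth $R$ in $H_A-Y_t$ from every vertex of $N_t$. By Lemma 4.1, each vertex is visited by at most $d$ searches. The total time is $n(\Delta p)^{O(1)}$. ∎

### 5.4 Proof of the main result

*Proof of Theorem 1.1.* Choose a prime $p$ with $d^5\le p\le2d^5$. A name has at most $\lambda$ digits in base $p$. We regard them as the coefficients of a polynomial over $\mathbb F_p$, and let $g_x$ be the hash function that evaluates this polynomial at $x\in\mathbb F_p$.

Two distinct names collide for fewer than $\lambda$ values of $x$. A tuple can fail to be good only if two names in some $W_R(a_i)$ collide. So every tuple is good for all but at most $\beta=kd^2\lambda$ of the functions $g_x$. For large $n$ we have $\beta\le p/2$.

*Preprocessing.* For all pairs $g,h$ from this family and all signatures, we construct the circuit of Theorem 5.1. Different signatures give disjoint sets, so their circuits can be joined by a union gate. With Lemma 2.5, we count for every $x$ the answers that are good for $g_x$. All this takes time $n\Delta^{O(1)}$, which is $O(n^{1+\varepsilon})$ for small $\delta$.

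Let $h$ be a function with the largest count. Let $F$ be the set of answers that are good for $h$, and let $E=\varphi[G]\setminus F$. By averaging, $|E|\le(\beta/p)\,|\varphi[G]|$. Hence
$$|E|\le\frac{2\beta}{p}\,|F|. \tag{2}$$
In particular, there are no answers if $F$ is empty.

*Enumeration.* We enumerate $F$ by Lemma 2.5. After each output we perform a constant number of steps of a background computation. This computation takes time $O(|F|)$ and prepares a constant-delay enumeration of $E$. With a suitable constant it has finished when $F$ is exhausted, and we then enumerate $E$.

There are two cases. Every tuple is good for the identity function on names. Taking this function for $g$, Theorem 5.1 constructs and preprocesses a circuit for $E$ in time $n^{c_1}$, for a constant $c_1$. If $|F|\ge n^{c_1}$, this is our background computation.

Otherwise $|E|\le n^{c_1}$. Every tuple of $E$ is good for one of $g_0,\dots,g_\beta$. For each of these functions, the preprocessing has produced a circuit for the answers that are good for it but not for $h$, unless there are none. We enumerate all these circuits and collect the tuples in a list, removing duplicates with a balanced search tree. By (2), this takes time
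$$O(\beta\,|E|\log n)=O\!\left(\frac{\beta^2\log n}{p}\,|F|\right)=O\!\left(\frac{\log n}{d}\,|F|\right)=O(|F|).$$
This proves the theorem. ∎

### 5.5 Relational structures

SLPs for structures over a fixed relational signature are defined as in Section 2.3, with structures $U_A$ in the rules.

**Corollary 5.5.** *Theorem 1.1 holds for SLP-compressed relational structures whose Gaifman graphs belong to a nowhere dense class.*

*Proof.* In every rule, replace each tuple $(v_1,\dots,v_a)$ of a relation by a new vertex coloured with the relation symbol. Join this vertex to each $v_i$ through a further new vertex of colour $i$. The SLP grows by a constant factor, and $\varphi$ translates to the resulting graph. Vertex numbers enter the algorithm only as labels of input gates and edges, so we can keep the original numbers and offsets for the output.

The new vertices have bounded degree, so they are not branch vertices of a large subdivided clique. Every passage through new vertices can be shortened to an edge of the Gaifman graph. Hence the resulting graphs again form a nowhere dense class. ∎

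## 6 A Lower Bound

For the class of all graphs, Theorem 1.2 is due to Lohrey [14]. We give a direct reduction that survives the subdivision of edges.

*Proof of Theorem 1.2.* There is an $\ell$ such that $\mathcal C$ contains every graph after subdividing each edge exactly $\ell$ times. It suffices to treat odd $j$. We reduce from the $\Sigma_j^{\mathsf P}$-complete problem of evaluating a formula $\exists\bar z_1\forall\bar z_2\cdots\exists\bar z_j\,\chi$, where $\chi$ is in conjunctive normal form.

Take a vertex for every literal, and a vertex for every clause that is adjacent to its literals. For every block $\bar z_i$ and every assignment to it, take a vertex of colour $i$ that is adjacent to the literals it makes true. Literals and clauses get their own colours.

This graph has an SLP of quadratic size. The start rule contains the literals and clauses. For a block with $b$ variables we use nonterminals $A_0,\dots,A_b$, and the start rule refers to $A_0$. The nonterminal $A_e$ has one contact vertex for each of the first $e$ variables and two for each other variable. For $e<b$, it refers twice to $A_{e+1}$, handing on one or the other literal of variable $e+1$. The rule of $A_b$ creates a vertex adjacent to all its contact vertices.

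Every edge is generated exactly once. So subdividing the edges in all rules gives an SLP for the subdivided graph, which belongs to $\mathcal C$. We give the subdivision vertices a new colour, which makes the original adjacency FO-definable.

The Boolean formula is true if and only if the following fixed sentence holds: there is an $x_1$ of colour $1$ such that for all $x_2$ of colour $2$, and so on up to $x_j$, every clause has a literal adjacent to one of $x_1,\dots,x_j$. ∎

## 7 Conclusions

On subgraph-closed classes, the boundary of tractability for FO-queries on compressed graphs is the same as on explicit graphs, unless P = NP. Within this boundary, the bounds known for explicit graphs hold in terms of the compressed size.

Our enumeration is not in lexicographic order, and its background computation may use additional space polynomial in $|\mathcal D|$. We do not know whether either limitation can be removed. By (2), the preprocessing also approximates the number of answers up to a factor $1+o(1)$, but exact counting in almost linear time remains open.

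Two further questions are whether the preprocessing can be made linear on classes of bounded expansion, and whether the recent work on monadically dependent classes [5] has an almost linear counterpart for compressed graphs.
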